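# Existence of minimal affine Lagrangian submanifolds: an h-principle in Calabi–Yau manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Opozda proved that the minimal affine Lagrangian embeddings of a closed manifold form a Fréchet manifold, provided there is at least one. We determine exactly when there is one, in each deformation class of totally real immersions. The result holds in complex dimension at least three whenever the ambient manifold has a quasi-projective universal cover, and hence in all projective Calabi–Yau manifolds of these dimensions. In a simply connected projective Calabi–Yau threefold, every closed connected oriented 3-manifold has a minimal affine Lagrangian embedding in every homology class with nonzero period.

## 1. Introduction

Let $N$ be a connected complex $n$-manifold with a nowhere vanishing holomorphic $n$-form $\Omega$. This is the setting of [Op], since a closed nowhere vanishing $(n,0)$-form forces an almost complex structure to be integrable. Let $M$ be a closed connected oriented real $n$-manifold.

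A smooth map $f:M\to N$ is a *totally real*, or *affine Lagrangian*, immersion if $f^*\Omega$ has no zeros. Then $f^*\Omega=e^{i\theta}\nu$ for a positive volume form $\nu$. The *Maslov class vanishes* if $\theta$ can be chosen as a real function on $M$, called a *phase function*. The immersion is *minimal* if $\theta$ is constant, and *special* if $f^*\Omega>0$. A minimal immersion has zero Maslov class and nonzero *period* $\int_Mf^*\Omega$.

**Previous results.** Borrelli [Bo] introduced these submanifolds under the name "special totally real". Opozda [Op] proved that, if $M$ admits a minimal embedding, then the moduli space of such embeddings is a Fréchet manifold modeled on the closed $(n-1)$-forms. Kawai [Ka] proved a Sasakian analogue, also assuming existence. Lotay and Pacini [LP] studied these submanifolds as calibrated objects and related them to stability questions for special Lagrangians. Without the phase condition, existence is governed by Gromov's h-principle [Gr].

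To my knowledge, no general existence theorem with the phase condition was known. Compact examples came from special Lagrangians, from explicit constructions such as real loci, and from small deformations of these.

We replace the existence hypothesis in Opozda's theorem by necessary and sufficient topological conditions. A *deformation* means a homotopy through totally real immersions.

**Theorem A.** *Let $n\ge3$, and suppose that the universal cover of $N$ is biholomorphic to a quasi-projective variety. Let $f:M\to N$ be a totally real immersion.*

1. *$f$ can be deformed to a minimal immersion if and only if its Maslov class vanishes and $\int_Mf^*\Omega\ne0$.*
2. *$f$ can be deformed to a minimal embedding if and only if, in addition, it is regularly homotopic to a smooth embedding.*

The hypothesis holds for every projective manifold with trivial canonical bundle, by the Beauville–Bogomolov decomposition [Be]. It also holds for all complex tori, for $(\mathbb C^*)^n$, and for simply connected quasi-projective manifolds. The form $\Omega$ need not be algebraic.

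**Corollary B.** *With $N$ as in Theorem A, a smooth map $f:M\to N$ is homotopic to a minimal immersion if and only if $f^*TN\cong TM\otimes\mathbb C$ and $\int_Mf^*\Omega\neq0$.*

**Corollary C.** *Let $N$ be a projective threefold with holomorphic volume form $\Omega$. A class $A\in H_3(N;\mathbb Z)$ is represented by a connected embedded minimal affine Lagrangian submanifold if and only if $\int_A\Omega\ne0$.*

*If $N$ is simply connected, the submanifold can be taken diffeomorphic to any prescribed $M$. In that case Opozda's moduli space is nonempty, with infinitely many components, for every $M$.*

Neither hypothesis of Theorem A can be dropped.

**Proposition D.** *For every $n$ there is a Stein manifold $N$ in which assertion (1) fails. For $n=2$, assertion (2) fails in $\mathbb C^2/\mathbb Z^2$.*

We do not claim that the submanifolds are Lagrangian for a Kähler form, and we do not prescribe their isotopy class.

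The first example in Proposition D shows that a $C^0$-small deformation cannot suffice in general. Our proof cuts $M$ into thin layers, each close to an immersed algebraic hypersurface $H$. After rescaling, the problem in a layer takes place in the canonical bundle of $H$, where it is linear in the fiber variable. We solve it by Hahn–Banach duality, in the spirit of Sullivan [Su]. A Whitney trick for special immersions then removes double points.

## 2. Conventions and cited results

From now on $n\geq3$ and $m=n-1$, except in Proposition D. Convergence means $C^\infty$ convergence on compact sets. Nearby maps are interpolated using cutoff functions and an exponential map. A holomorphic chart is *unimodular* if $\Omega=dz_1\wedge\dots\wedge dz_n$ in it.

Let $U$ be an oriented $n$-manifold and $H$ a complex manifold of dimension $n$ or $m$. Call $h:U\to H$ *nondegenerate* if $dh:TU\otimes\mathbb C\to h^*TH$ is onto. When $\dim H=n$, this means totally real. A *formal* nondegenerate map is a continuous map $h$ with a complex epimorphism $TU\otimes\mathbb C\to h^*TH$.

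This relation is open and ample: it meets a principal subspace in nothing, everything, or the complement of a complex hyperplane. Convex integration ([Gr, §2.4], [EM]) therefore gives the following.

**(G)** *A formal nondegenerate map that is genuine near a closed set is homotopic, relative to a neighborhood of that set, to a $C^0$-close genuine one. Formally homotopic genuine maps are homotopic through genuine maps.*

Suppose $\dim H=m$ and $h$ is nondegenerate. Pullback identifies $h^*K_H$, where $K_H$ is the canonical bundle, with a line bundle $\mathcal K_h$ of complex $m$-forms on $U$. Locally $\mathcal K_h$ is spanned by
$$\kappa=dh_1\wedge\dots\wedge dh_m=\iota_X\nu ,$$
where $\nu$ is a volume form and $X=X_1+iX_2$ is divergence free. We have $Xh_j=0$ and $d(w\kappa)=(Xw)\nu$.

Say that $h$ has *finite type* if $X_1,X_2$ and their iterated brackets span $TU$. This is independent of the choices, and on compact sets it is an open condition. For example, $h(t,x)=x+i\gamma(t)$ has finite type if $\gamma'',\gamma''',\dots$ span $\mathbb R^m$ at each $t$.

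By a theorem of Treves ([Tr, Ch. II], [BCH, Ch. III]), the support of a distribution solution of $Xu=0$ is a union of orbits of $\{X_1,X_2\}$. Together with Chow's theorem, this gives:

**(T)** *If $U$ is connected and $h$ has finite type, a distribution solution of $Xu=0$ that vanishes on a nonempty open set is zero.*

We also use the quasi-projective Lefschetz theorem [GM, Part II].

**(L)** *A generic linear section, of dimension at least two, of a smooth connected quasi-projective variety is connected and has the same fundamental group.*

## 3. Local lemmas

The first lemma uses Gromov's idea of solving underdetermined equations by differential operators [Gr, §2.3.8].

**Lemma 1.** *Let $U$ be connected and let $h$ have finite type. There is a linear map $S$ from real compactly supported $n$-forms of integral zero to $\Gamma_c(\mathcal K_h)$, continuous in the test function topologies, such that $\operatorname{Im}dS\eta=\eta$.*

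*Proof.* First let $U$ be a small cube on which fixed brackets $Y_1,\dots,Y_n$ form a frame. The compactly supported Poincaré lemma gives $\eta=\operatorname{div}(\sum a_jY_j)\,\nu$, with $a_j$ linear and continuous in $\eta$. The $Y_j$ are divergence free, so $\eta=(\sum Y_ja_j)\nu$. Expanding the commutators gives
$$\sum Y_ja_j=X_1v+X_2u=\operatorname{Im}X(u+iv),$$
where $u,v$ are real differential expressions in the $a_j$. Put $S\eta=(u+iv)\kappa$. This local formula also depends continuously on $h$.

In general, take a locally finite cover by such cubes. Decompose $\eta$ by a partition of unity, and move the integrals of the pieces to one base cube along fixed chains of cubes, using fixed bump forms. This writes $\eta$, linearly and continuously, as a finite sum of forms of integral zero supported in cubes. ∎

**Lemma 2.** *Let $h:U\to H^m$ be nondegenerate, with $U$ compact, and let $V$ be an open subset of its interior. An arbitrarily $C^\infty$-small perturbation of $h$, equal to $h$ outside $V$, has finite type on $V$.*

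*Proof.* Every nondegenerate $r$-jet has an extension of finite type. To see this, choose coordinates with $h(0)=0$ and $\partial_xh(0)=I$, and put
$$h^\epsilon(t,x)=h(t,x)+i\epsilon\big((t/\epsilon^2)^{r+j}\big)_{j=1}^m .$$
This has the same $r$-jet as $h$ at $0$. Moreover $\epsilon^{-1}h^\epsilon(\epsilon^2t,\epsilon x)$ converges to $x+i(t^{r+j})_j$, which has finite type.

The nondegenerate $r$-jets whose brackets of length at most $r$ fail to span form a real algebraic subset $Z_r$. For large $r'$, the set $Z_{r'}$ meets the preimage of each irreducible component of $Z_r$ in a proper algebraic subset. Hence $\operatorname{codim}Z_r\to\infty$. By Thom transversality, finite type on a given compact subset of $V$ is open and dense among nearby maps equal to $h$ outside $V$. Apply Baire's theorem. ∎

Let $\Omega_k,\Omega$ be holomorphic volume forms for possibly different complex structures on a manifold $E$. Write $\Omega_k\to\Omega$ if near each point there are unimodular charts $z^k\to z$.

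**Lemma 3 (stability).** *Let $U$ be connected and without boundary. Suppose $\Omega_k\to\Omega$ and $f_k\to f:U\to E$, where $f$ is special. Suppose that $f_k$ is $\Omega_k$-special outside a fixed compact set and that $\int_U\operatorname{Im}f_k^*\Omega_k=0$. Then for large $k$ there are $\Omega_k$-special maps $f_k'\to f$, equal to $f_k$ outside a fixed compact set.*

*Proof.* Near any $p\in U$ there is a unimodular chart in which $(z_2,\dots,z_n)\circ f$ has finite type. Indeed, take centered coordinates with $df_p=I$, and replace $z_j$ by $z_j+i\epsilon(z_1/\epsilon)^j$ for $j\ge2$. After dilation by $1/\epsilon$, the map in question converges to $(x_j+ix_1^j)_{j\ge2}$.

Write $-\operatorname{Im}f_k^*\Omega_k=\sum_l\eta_{k,l}$. Here the $\eta_{k,l}\to0$ have integral zero and are supported in fixed compact subsets of finitely many small cubes that carry such charts.

Treat these cubes in turn. In the chart $z^k$, adding a function $w$ to the first component of a map changes the pullback of $\Omega_k$ by exactly $d(w\kappa)$. The local formula of Lemma 1 gives $w\to0$ with $\operatorname{Im}d(w\kappa)=\eta_{k,l}$. After the last cube the imaginary part vanishes. The real part is positive by convergence. ∎

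Fix cutoffs $\chi_0,\chi_1$ supported in $(-\frac13,\frac13)$, with $\chi_0=1$ on $[-\frac1{10},\frac1{10}]$ and $\chi_1=1$ on $\operatorname{supp}\chi_0$. Put $c_\theta(s)=se^{-i\theta\chi_1(s)}$. Its derivative $e^{-i\theta\chi_1}(1-i\theta s\chi_1')$ never vanishes.

**Lemma 4 (walls).** *Let $\Sigma$ be closed and let $f:(-1,1)\times\Sigma\to N$ be totally real with phase function $\theta$. Put $\theta_0=\theta(0,\cdot)$.*

*(a) There is a special germ $G[f]$ along $\{t=0\}$, with $G[f]=f$ and $\partial_tG[f]=e^{-i\theta_0}\partial_tf$ at $t=0$. It depends continuously on $f$, on a collar of locally uniform width. It agrees with $f$ on open sets $(-a,a)\times O$ where $f$ is special.*

*(b) For small $\tau$, a deformation supported in $|t|<\tau/3$ takes $f$ to a map $f_\tau$ that equals $G[f]$, and has phase function zero, for $|t|\le\tau/10$. In every $C^r$ norm in $(s,x)\in[-1,1]\times\Sigma$,*
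$$f_\tau(\tau s,x)=\exp_{f(0,x)}\big(\tau c_{\theta_0(x)}(s)\,\partial_tf(0,x)+O(\tau^2)\big).\tag{1}$$
*If $\theta$ vanishes near a compact set, nothing changes near that set for small $\tau$.*

*Proof.* (a) Write $f(t,x)=\exp_{f(0,x)}u(t,x)$, and put
$$f^\circ(t,x)=\exp_{f(0,x)}(e^{-i\theta_0}u),\qquad \hat f(t,r,x)=\exp_{f^\circ(t,x)}(rJ\partial_tf^\circ).$$
Along $r=0$ we have $\hat f^*\Omega=a\,(dt+i\,dr)\wedge dx$, where $dx$ is a volume form on $\Sigma$ and $a>0$ at $t=0$.

So $\hat f^*\operatorname{Im}\Omega$ is a nonzero $n$-form on an $(n+1)$-manifold near $t=r=0$. Its kernel is a line field, spanned by $\partial_t$ wherever $r=0$ and $a>0$. The integral curves through $\{t=r=0\}$ sweep out a graph $r=r(t,x)=O(t^2)$, on which the form vanishes. The map $G[f](t,x)=\hat f(t,r(t,x),x)$ has the stated properties.

(b) Write $G[f]=\exp_{f(0,x)}v$, and define
$$f_\tau(\tau s,x)=\exp_{f(0,x)}\big((1-\chi_0(s))e^{-i\theta_0\chi_1(s)}u(\tau s,x)+\chi_0(s)v(\tau s,x)\big).$$
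Taylor's formula gives (1). The Jacobian of a map of the form (1) is $c_{\theta_0}'(s)$ times that of $f$ at $(0,x)$, up to $O(\tau)$. Such a map is therefore totally real. For the deformation, first switch on $\theta_0$ and then $\chi_0$. The formula for $c'_\theta$ gives the assertion about the phase function. ∎

**Lemma 5.** *In Lemma 3, suppose $\Omega_k=\Omega$. Let $\Gamma\subset U$ be a closed subset that is a finite disjoint union of embedded arcs. One can arrange that $f_k'=f_k$ on $\Gamma$, and that $df'_k=df_k$ at the points of $\Gamma$ where $f_k^*\Omega>0$.*

*Proof.* Choose compact subarcs outside which the $f_k$ are already special on a fixed neighborhood of $\Gamma$. Slightly larger subarcs lie in disjoint embedded spheres. Replace $f_k$ by $G[f_k]$ near them, using a fixed cutoff. The maps still converge to $f$, and are now special on a fixed neighborhood of $\Gamma$. Apply Lemma 3 on the connected manifold $U\setminus\Gamma$. ∎

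## 4. The problem in a canonical bundle

From now on $\Sigma=S^m$. For a complex $m$-manifold $H$, the total space $K_H$ carries the holomorphic volume form $\Omega_H=d\lambda$, where $\lambda$ is the tautological $m$-form. A map $F:U\to K_H$ over a nondegenerate $h:U\to H$ is a pair $(h,w)$ with $w\in\Gamma(\mathcal K_h)$, and $F^*\Omega_H=dw$.

**Proposition 6.** *Let $H$ be connected and simply connected, with no nonconstant bounded holomorphic functions. Let $U=[0,1]\times\Sigma$, and let $F_0=(h_0,w_0):U\to K_H$ be totally real, with $h_0(s,x)=j(x)$ independent of $s$. Suppose that a phase function of $F_0$ vanishes near $\partial U$ and that $\int_Udw_0>0$. Then $F_0$ is formally homotopic, relative to a neighborhood of $\partial U$, to a special immersion.*

*Proof.* **Step 1: choices.** Put $\varrho=\min(s,1-s)$. Choose $\delta$ so small that $dw_0>0$ on $C=\{\varrho\le5\delta\}$ and $\int_Cdw_0<\int_Udw_0$. Put $V=\{\varrho>\delta\}$. Choose cutoffs with values in $[0,1]$:

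- $\beta=1$ for $\varrho\le3\delta$, and $\beta=0$ for $\varrho\ge4\delta$;
- $\chi$ has compact support in $V$, and $\chi=1$ for $\varrho\ge2\delta$.

The form $\mu_0=\chi\,d(\beta w_0)$ is supported in $C\cap V$. By Stokes' theorem,
$$\int\mu_0=\int_Udw_0-\int_U(1-\chi)dw_0>0 .$$
Fix $\epsilon>0$ with $\epsilon\int|\mu_0|<\int\mu_0$.

Fix a compact neighborhood $H_1$ of $j(\Sigma)$ and a point $p_0\in H_1$. There is a connected open set $H_0$, with $H_1\subset H_0\Subset H$, such that
$$g\in\mathcal O(H_0),\quad \operatorname{Re}g>0,\quad g(p_0)=1\quad\Longrightarrow\quad|g-1|<\epsilon\ \text{ on }H_1.\tag{2}$$
Otherwise Montel's theorem, applied along an exhaustion, would give a nonconstant $g\in\mathcal O(H)$ with $\operatorname{Re}g\geq0$. Then $1/(1+g)$ would be bounded and nonconstant.

**Step 2: a model that forces holomorphic extension.** This is a form of Bochner's tube theorem. Choose a polynomial curve $\gamma$ in $\mathbb R^m$ such that $\gamma(1)=0$ and $0$ is interior to the convex hull of $\gamma([0,1])$. Define
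$$T:\mathbb R\times(S^1)^m\to\mathbb C^m,\qquad T(t,\phi)=(e^{\gamma_l(t)+i\phi_l})_{l=1}^m .$$
Here $X$ is proportional to $\partial_t+i\gamma'(t)\cdot\partial_\phi$, so $T$ has finite type. Let $R$ be the set of $\zeta$ such that $(\log|\zeta_l|)_l$ is interior to the convex hull.

Suppose that $u$ is a distribution near $[0,1]\times(S^1)^m$ with $Xu=0$ and $\operatorname{Re}u\ge0$. Its Fourier coefficients in $\phi$ are $a_ke^{k\cdot\gamma(t)}$ for constants $a_k$. Its Fejér means are therefore $g_r\circ T$ for Laurent polynomials $g_r$, and they have nonnegative real part.

The function $y\mapsto\min_\phi\operatorname{Re}g_r(e^{y+i\phi})$ is concave, by the three lines theorem applied to $e^{-g_r}$. So $\operatorname{Re}g_r\ge0$ on $R$. All the $g_r$ have constant term $a_0$, so a subsequence converges on $R$. We conclude:

(∗) *Near the point $(t,\phi)=(1,0)$, we have $u=g\circ T$ for some $g\in\mathcal O(R)$ with $\operatorname{Re}g\ge0$.*

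Embed $[0,1]\times(S^1)^m$ in $\mathbb R^n$ by iterated revolution, with $\{t=1\}$ facing outward. In the coordinates of $\mathbb R^n$, the differential $dT$ is null-homotopic as a map to the space of epimorphisms $\mathbb C^n\to\mathbb C^m$. Indeed, in the frame $(\partial_\phi,\partial_t)$ it is homotopic to
$$(I\ \ 0)\operatorname{diag}(e^{i\phi_1},\dots,e^{i\phi_m},e^{-i\sum\phi_l}).$$
Up to positive scalings and a constant matrix, that frame is a product of rotations, each depending on one $\phi_l$. Thus all the nonconstant factors are loops in the simply connected group $SU(n)$.

**Step 3: the base map.** Around any $p\in H$, take a chart onto a polydisc containing $T([0,1]\times(S^1)^m)$, with $p=(1,\dots,1)$. Take a geodesically convex ball about $p$ contained in $R$. Finitely many such balls $O_i$ cover $\overline{H_0}$, and we include one ball $O_1\subset H_0$.

In disjoint balls of $U\setminus C$, place copies $T_i$ of $[0,1]\times(S^1)^m$, with marked points $q_i=(1,0)$. Join $q_i$ to $q_l$ by an arc whenever $O_i\cap O_l\neq\emptyset$. Also join $q_1$ to each of the two components of $C$. Since $n\ge3$, the interiors of these arcs can be chosen disjoint from each other, from $C$, and from the $T_i$.

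Homotope $h_0$, relative to a neighborhood of $C$, so that:

- near $T_i$ it equals $T$ in the $i$-th chart;
- the two closed halves of the arc from $q_i$ to $q_l$ map into $O_i$ and $O_l$, respectively;
- the last two arcs map into $H_0$.

This is possible because $H$ is simply connected. Carry the formal differential along this homotopy. By Step 2, it can then be homotoped to equal $dT$ near each $T_i$.

By (G) and Lemma 2, we obtain a nondegenerate map $h$ with the three listed properties and of finite type on $V$. It equals $h_0$ outside $V$, is formally homotopic to $h_0$ relative to $U\setminus V$, and is as $C^\infty$-close to $h_0$ on $C$ as we wish. In particular we may assume $h(C)\subset H_1$. We claim:

(∗∗) *If $u$ is a distribution on $V$ with $Xu=0$ and $\operatorname{Re}u\ge0$, then $u=g\circ h$ near $C\cap V$, for some $g\in\mathcal O(H_0)$ with $\operatorname{Re}g\ge0$.*

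By (∗), $u=g_i\circ h$ near $q_i$, with $g_i\in\mathcal O(O_i)$. By (T), this identity continues along the adjacent half arcs. So $(g_i-g_l)\circ h$ vanishes near the midpoint of the arc from $q_i$ to $q_l$. The image of an open set under $h$ contains a totally real $m$-dimensional submanifold. Hence $g_i=g_l$ on the connected set $O_i\cap O_l$. The $g_i$ therefore glue to a function $g$. Applying (T) along the last two arcs and then along $C\cap V$ proves (∗∗).

**Step 4: the collar.** Write $w_0=b\,dx$, with $dx$ a volume form on $\Sigma$. Over $C$, choose a generator $\kappa$ of $\mathcal K_h$ that is close to $dx$ and equals $dx$ outside $V$. For a real function $v$, the equation
$$\operatorname{Im}d\big((b+iv)\kappa\big)=\operatorname{Im}d(b\kappa)+d(v\operatorname{Re}\kappa)=0$$
is a linear ODE along a vector field close to $\partial_s$. Solve it with $v=0$ outside $V$.

If $h$ is close enough to $h_0$ on $C$, then $w_1=(b+iv)\kappa$ is close to $w_0$, and $dw_1>0$ on $C$. Put $\omega=d(\beta w_1)$ and $\mu=\chi\omega$. Then $\omega>0$ for $\varrho\le3\delta$, and $\int_U\omega=\int_Udw_0$. So $\int\mu$ is real, and by closeness
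$$\epsilon\int|\mu|<\int\mu.\tag{3}$$

**Step 5: duality.** Take $S$ from Lemma 1 on $V$. Extend it to all real test $n$-forms by setting it equal to zero on one form of integral one. Let $\mathcal C$ be the set of complex test $n$-forms $\eta$ on $V$ such that
$$\operatorname{Re}\big(\omega+\eta-dS\operatorname{Im}(\omega+\eta)\big)>0\quad\text{on }V.$$
This set is convex and open in the test function topology. It contains $\rho-\mu$ for every test form $\rho\ge0$ that is positive on $\operatorname{supp}\chi$, because $\omega+\rho-\mu=(1-\chi)\omega+\rho>0$.

We claim that $\mathcal C$ meets the complex subspace $d\Gamma_c(\mathcal K_h)$. If not, Hahn–Banach gives a distribution $u$ that annihilates this subspace and satisfies $\operatorname{Re}\langle u,\eta\rangle>0$ on $\mathcal C$. Thus $Xu=0$, and
$$\operatorname{Re}\langle u,\rho\rangle>\operatorname{Re}\langle u,\mu\rangle\tag{4}$$
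for all $\rho$ as above. It follows that $\operatorname{Re}u\ge0$ and $\operatorname{Re}\langle u,\mu\rangle\le0$.

Let $g$ be given by (∗∗). If $\operatorname{Re}g$ vanishes somewhere, then $g$ is an imaginary constant. By (T), so is $u$, which contradicts (4). Otherwise, add an imaginary constant to $u$ and multiply by a positive constant so that $g(p_0)=1$. This preserves (4), since $\int\mu$ is real. Now (2) and (3) give
$$\operatorname{Re}\langle u,\mu\rangle\ge\int\mu-\epsilon\int|\mu|>0,$$
again a contradiction.

So $dw\in\mathcal C$ for some $w\in\Gamma_c(\mathcal K_h)$. The form $\operatorname{Im}(\omega+dw)$ has integral zero. Hence
$$F_1=\big(h,\ \beta w_1+w-S\operatorname{Im}(\omega+dw)\big)$$
is special, and it equals $F_0$ outside $V$.

Finally, the formal homotopy from $h_0$ to $h$ lifts to one from $F_0$ to $F_1$. By the hypothesis on the phase function, $F_0^*\Omega_H$ and $F_1^*\Omega_H$ are homotopic through nowhere vanishing forms, relative to a neighborhood of $\partial U$. The fibers of $K_H$ are contractible. The lifts of an epimorphism onto $TH$ to an isomorphism onto $TK_H$ with prescribed nonzero Jacobian form a nonempty affine space. So there is no obstruction to lifting. ∎

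## 5. Slices in algebraic hypersurfaces

Let $f$ have zero Maslov class and nonzero period. Multiply $\Omega$ by a constant so that $\int_Mf^*\Omega=1$.

Given a closed ball $B_1\subset M$ with boundary collar $[0,1]\times\Sigma$, let $B_t$ be the ball bounded by $\{t\}\times\Sigma$. Put $\mathcal A_f(t)=\int_{B_t}f^*\Omega$.

**Lemma 7.** *After a deformation of $f$, there is such a ball for which the phase function is supported in $(0,1)\times\Sigma$, and $\mathcal A_f$ is real with positive derivative.*

*Proof.* Use Lemma 4 to make the phase function vanish at some point $p$. By a $C^1$-small change, make $f$ equal near $p$ to the inclusion $\mathbb R^n\subset\mathbb C^n$ in a unimodular chart.

Triangulate $M$ with $p$ as a vertex. Each $m$-simplex lies in an embedded sphere. Applying Lemma 4(b) to these spheres in turn makes the phase function vanish near the $m$-skeleton, without changing $f$ near $p$. Its support then lies in the interiors of disjoint closed balls, one inside each open $n$-simplex. Take these balls so large that the integral of $f^*\Omega$ over their complement is less than $1$.

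Any two orientation preserving embeddings of a finite disjoint union of balls in $M$ are ambient isotopic. So we can choose $B_1$, its collar, and a coordinate unit disc $D\subset\Sigma$ such that:

- the balls just chosen lie in $(\frac13,\frac23)\times(\Sigma\setminus D)$;
- $f(t,x)=\epsilon(t,x)$ on $[0,1]\times D$, in the chart at $p$, for a small $\epsilon>0$.

Near $[0,\frac13]\cup[\frac23,1]$ the function $\mathcal A_f$ is real with positive derivative, and $\mathcal A_f(\frac23)>\mathcal A_f(\frac13)$. Choose a complex function $b$, supported in $(\frac13,\frac23)$, such that $\mathcal A_f+b$ is real with positive derivative.

Let $0\le\chi\le1$ be a nonzero bump function in $D$. Let $a(t)$ be a cutoff supported in $(0,1)$ and equal to $1$ on $[\frac13,\frac23]$. Put
$$\zeta=x+i\,a(t)\chi(x)\sin(kx_1)e_1,\qquad \Delta=1+i\partial_{x_1}(\chi\sin kx_1),\qquad \beta=\frac{\chi\overline\Delta}{\int_D\chi|\Delta|^2}.$$
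Then $\int_D\beta\Delta=1$ and $\sup|\beta|=O(1/k)$. On $[0,1]\times D$, replace $f$ by
$$\epsilon\big(t+\epsilon^{-n}b(t)\beta(x),\ \zeta(t,x)\big).$$
The Jacobian matrix is block triangular at every point, with determinant $(\epsilon^n+b'\beta)\det\partial_x\zeta$. The second factor has real part $1$, and the first is nonzero for large $k$. Switching on $a$ and then $b$ gives a deformation. It changes $\mathcal A_f'$ by exactly $b'$. ∎

The next lemma is the only place where the hypothesis on $N$ is used.

**Lemma 8.** *For $f$ as in Lemma 7, there are maps $f_k\to f$ with the following properties.*

1. *$\mathcal A_{f_k}$ is real with positive derivative.*
2. *For each $k$, there is a smooth family $(H_t)_{t\in[0,1]}$ of connected, simply connected quasi-projective $m$-folds, with holomorphic immersions $\pi_t:H_t\to N$ and maps $j_t:\Sigma\to H_t$, smooth in $t$, such that $f_k(t,\cdot)=\pi_t\circ j_t$.*

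Here a smooth family means the fibers of a submersion, which need not be proper.

*Proof.* Lift $f|_{B_1}$ to the universal cover $Y$. Let $Q=\{\sum\zeta_l^2=1\}\subset\mathbb C^n$ be the complexification of $\Sigma$. It is simply connected, since $m\ge2$. Let $\overline Q$ be its projective closure. Let $\overline Y$ be a smooth projective compactification of $Y$ with simple normal crossing boundary, and let $\mathcal L$ be a very ample line bundle on $\overline Y$ that generates 2-jets. Put
$$\mathbf V=H^0(\overline Y,\mathcal L)^n,\qquad \mathcal S=H^0(\overline Y\times\overline Q,\mathcal L\boxtimes\mathcal O(d))^n ,$$
with $d\geq2$ large. Elements of $\mathcal S$ are polynomial maps $Q\to\mathbf V$ of degree at most $d$.

*Approximation.* Bundles over $B_1$ are trivial. So there is a smooth family $\sigma_t:\Sigma\to\mathbf V$ such that $\sigma_t(x)$ has a nondegenerate zero at $f(t,x)$.

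If $s|_\Sigma$ is $C^1$-close to $\sigma_t$, the nearby zeros define a totally real immersion $y_{t,s}:\Sigma\to Y$. Let $\mathcal A(t,s)$ be the integral of $\Omega$ over a map of $B_t$ that is close to $f$ and has these boundary values. Its derivative in $s$ is
$$\alpha_{t,s}(\dot s)=\int_\Sigma y_{t,s}^*\,\iota_{\dot y}\Omega,\qquad \dot y=-(d_Ys)^{-1}\dot s .$$
This is a complex linear functional on $C^0(\Sigma,\mathbf V)$. It is given by a nowhere vanishing density, and it depends continuously on $t$ and on $s|_\Sigma$ in $C^1$.

Polynomials are dense in $C^\infty(\Sigma,\mathbf V)$. Choose a polynomial family $v_t$ with $\operatorname{Im}\alpha_{t,\sigma_t}(v_t)>0$. Approximate $\sigma_t$ by a polynomial family, and correct it by a small real multiple of $v_t$ using the implicit function theorem. This gives paths $s_t\in\mathcal S$, arbitrarily $C^\infty$-close to $\sigma_t$ in $(t,x)$, that lie in the real hypersurface
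$$\mathcal P=\{(t,s):\operatorname{Im}\mathcal A(t,s)=0\}.$$

We now perturb such a path within $\mathcal P$ so that every $s=s_t$ satisfies two conditions. Write $Z_s=\{s=0\}\subset Y\times Q$.

- (a) The section $s$ is transverse to zero on $Y\times Q$ and on every boundary stratum.
- (b) The locus $R_s\subset Z_s$ where $\operatorname{rank}d_Qs<m$ has codimension at least two.

The projection $\mathcal P\to[0,1]$ is a submersion. By Sard's theorem, it suffices to show that each condition fails in real codimension at least two in $\mathcal P$.

*Condition (a).* A nonzero linear form $\ell$ on $\mathbb P^n$ does not vanish identically on $\Sigma$. Hence $\alpha_{t,\sigma_t}(\ell^2\dot s)\ne0$ for some polynomial $\dot s$. The pairs $(t,[\ell])$ form a compact set. So the degree of $\dot s$ can be bounded, and the conclusion persists for $s$ in a uniform $C^1$ neighborhood of $\sigma_t$. Consequently, for $d$ large and every $p\in\overline Y\times\overline Q$, the functional $\alpha_{t,s}$ is nonzero on the sections with zero 1-jet at $p$.

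Fix a stratum. The pairs $(s,p)$ where $p$ is a nontransverse zero on that stratum, of a given rank, form a complex manifold of dimension at most $\dim\mathcal S-1$. This manifold is invariant under adding to $s$ a section with zero 1-jet at $p$. So $\operatorname{Im}\mathcal A(t,\cdot)$ is a submersion on it. Failure of (a) therefore has real codimension at least two in $\mathcal P$.

*Condition (b).* The variety $I=\{(s,p):p\in R_s\}$ is irreducible of dimension $\dim\mathcal S+n-3$. This holds because 1-jets are generated, and the $n\times m$ matrices of rank less than $m$ form an irreducible variety of codimension two.

Choose $(s,p)$ such that, in local coordinates at $p$, the 2-jet of $s$ is
$$y-(\zeta_1^2,\ \zeta_1\zeta_2,\ \zeta_2,\dots,\zeta_m).$$
There the fiber of $I\to\mathcal S$ has dimension $n-3$. So the locus where the local fiber dimension is at least $n-2$ is a proper subvariety of $I$. Its image has dimension at most $\dim\mathcal S-2$, and so has real codimension at least three in $\mathcal P$.

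*Conclusion.* By (L), a generic $Z_s$ is connected and simply connected. By Ehresmann's theorem for pairs with normal crossing boundary, so is every $Z_s$ satisfying (a). By (b), so is $H_t=Z_{s_t}\setminus R_{s_t}$.

The projection $H_t\to Y\to N$ is an immersion, by the definition of $R_s$. Since $y_{t,s_t}$ is totally real, $j_t(x)=(y_{t,s_t}(x),x)$ lies in $H_t$. Extend the maps $y_{t,s_t}$ to maps $f_k\to f$ on $M$. Then $\mathcal A_{f_k}$ is real by construction, and has positive derivative for large $k$. ∎

## 6. Proof of Theorem A(1)

Necessity is clear. For sufficiency, take $f$ and $f_k$ as in Lemmas 7 and 8.

The map $f$ is special near $B_0$ and near $\overline{M\setminus B_1}$. Both regions are connected, and $f_k^*\Omega$ has real integral over each. In each region, replace $f_k$ by $G[f_k]$ near the boundary, using a fixed cutoff, and apply Lemma 3 in the interior. This gives special maps on the two regions that converge to $f$ and equal $G[f_k]$ near the boundary.

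Fix a large $k$, and from now on write $f$ for $f_k$. Let $\tau$ be the reciprocal of a large integer. Apply Lemma 4(b) at all the walls $t=0,\tau,\dots,1$, and use the special maps just constructed outside $[0,1]\times\Sigma$. The changes outside and at the two end walls are $C^1$-small. So the result $f_\tau$ is a smooth deformation of $f$. It agrees with $f$ on every wall, and its integral over each layer $[t,t+\tau]\times\Sigma$ is the real number $\mathcal A_f(t+\tau)-\mathcal A_f(t)$.

**Claim.** *For small $\tau$, the restriction of $f_\tau$ to each layer is formally homotopic, relative to a neighborhood of the boundary, to a special immersion.*

Given the claim, these immersions glue to a special immersion of $M$ that is formally homotopic to $f$. Then (G) finishes the proof.

Suppose the claim fails for layers $[t_l,t_l+\tau_l]\times\Sigma$, with $\tau_l\to0$ and $t_l\to t_*$. Put $H=H_{t_*}$, $\pi=\pi_{t_*}$ and $j=j_{t_*}$. Bounded holomorphic functions on $H$ are constant, since $H$ is quasi-projective.

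*Rescaling the target.* On any relatively compact open subset of $H$, choose smooth open embeddings $\iota_t$ into $H_t$, smooth in $t$ near $t_*$, with $\iota_{t_*}$ the inclusion. Contraction with $\Omega$ identifies the normal bundle of $\pi$ with $K_H$. So we can choose bundle maps $\Lambda_t:K_H\to(\pi_t\iota_t)^*TN$, smooth in $t$, with $\pi^*(\Lambda_{t_*}\xi\,\lrcorner\,\Omega)=\xi$. Define
$$\Psi_l(p,\xi)=\exp_{\pi_{t_l}\iota_{t_l}(p)}(\tau_l\Lambda_{t_l}\xi),\qquad \Omega_l=\tau_l^{-1}\Psi_l^*\Omega .$$
On any given relatively compact open subset of $K_H$, the map $\Psi_l$ is a local diffeomorphism for large $l$.

Moreover $\Omega_l\to\Omega_H$ in the sense of Lemma 3. To see this, take unimodular charts $z^t$ on $N$, smooth in $t$, in which the local branch of $\pi_t(H_t)$ is $\{z_1^t=0\}$. By Taylor's formula,
$$(z_1^{t_l}/\tau_l,\ z_2^{t_l},\dots,z_n^{t_l})\circ\Psi_l$$
converges to standard coordinates on $K_H$.

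*Rescaling the layer.* Parametrize the $l$-th layer by $t=t_l+\tau_ls$. Lift it through the local inverses of $\Psi_l$ at the points $(\iota_{t_l}^{-1}j_{t_l}(x),0)$. By (1), the lifts $F^l:[0,1]\times\Sigma\to K_H$ converge to
$$F_0(s,x)=\big(j(x),\ c(s,x)\psi(x)\big),\qquad \psi=\pi^*\big(\partial_tf(t_*,\cdot)\,\lrcorner\,\Omega\big).$$
Here $c=c_\theta(s)$ for $s\le\frac12$ and $c=1+c_\theta(s-1)$ for $s\ge\frac12$, with $\theta=\theta(t_*,x)$.

We have $F_0^*\Omega_H=\partial_sc\;ds\wedge j^*\psi$. This form has no zeros, its phase function vanishes near both ends, and its integral is $\mathcal A_f'(t_*)>0$. Proposition 6 gives a special $F_1$ and a formal homotopy from $F_0$ to $F_1$. We carry out the rescaling on a relatively compact open set containing this homotopy.

Interpolate between $F^l$ and $F_1$ in a collar where $F_1=F_0$. This gives maps that converge to $F_1$ and equal $F^l$ on a fixed smaller collar, where they are $\Omega_l$-special. For large $l$ they are formally homotopic to $F^l$ relative to that collar, with respect to $\Omega_l$, because nondegeneracy is open. By Stokes' theorem their $\Omega_l$-integrals are real.

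Lemma 3 now makes them $\Omega_l$-special. Composing with $\Psi_l$ contradicts the choice of the layers. ∎

## 7. A Whitney trick for special immersions

Theorem A(2) follows from part (1) and the next proposition, which holds for any $(N,\Omega)$ with $n\geq3$.

**Proposition 9.** *A special immersion $f:M\to N$ that is regularly homotopic to an embedding can be deformed to a special embedding.*

*Proof.* **Step 1: a cancelling pair.** On a small ball of $M$, we may compose $f$ with a unimodular affine map close to the identity, cut off, and apply Lemma 3 in the surrounding annulus. Finitely many such perturbations make $f$ self-transverse with no triple points. They also ensure that at each double point neither tangent plane is a complex scalar multiple of the other.

For a generic regular homotopy from $f$ to an embedding, the ordered double points form a compact oriented 1-manifold, with boundary the ordered double points of $f$. Exchanging the order is a free involution, so it preserves no interval component.

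If $f$ is not an embedding, an interval component therefore gives two distinct double points of opposite signs. It also gives two paths in $M$ joining their preimages, whose images are homotopic relative to the endpoints. We may take these paths to be disjoint embedded arcs avoiding the other double points, with any prescribed nonzero end velocities. Call their images $\gamma_1,\gamma_2$, parametrized by $x_1$ in a neighborhood of $[-1,1]$, and call the sheets around them $L_1,L_2$. By induction, it suffices to remove this pair without creating new double points.

**Step 2: a holomorphic Whitney chart.** Put $z_j=x_j+iy_j$, $p(x_1)=1-x_1^2$, and
$$W=\{(x_1,iy_2,0,\dots,0):|x_1|\le1,\ 0\le y_2\le p(x_1)\}.$$
After a small perturbation of $f$ that keeps it special, we will find a unimodular chart around $W$ such that:

- (i) $\gamma_1$ is the $x_1$-axis, and $TL_1=\mathbb R^n$ along it;
- (ii) $\gamma_2=(x_1,ip(x_1),0,\dots,0)$, and along it $L_2$ is transverse to $\{y_1=y_3=\dots=y_n=0\}$;
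- (iii) $f(M)$ meets $W$ only along these arcs.

We first construct a smooth map $\varphi(x_1,y_2)$ near $W$ in its plane, together with a complex frame $e_1,\dots,e_n$ along it, satisfying
$$\partial_{x_1}\varphi=e_1,\qquad\partial_{y_2}\varphi=Je_2,\qquad\Omega(e_1,\dots,e_n)=1 .$$

At each corner, $TL_2=\{Av+Jv:v\in TL_1\}$ for a nonscalar real endomorphism $A$. Choose $e_2\in TL_1$ independent of $Ae_2$, and put $e_1=p'Ae_2$. Prescribe the end velocities $\dot\gamma_1=e_1$ and $\dot\gamma_2=e_1+p'Je_2$. Extend these vectors to a frame of $TL_1$ along $\gamma_1$, with $e_1=\dot\gamma_1$ and $\Omega(e_1,\dots,e_n)=1$. Near the corners, in local holomorphic coordinates, put
$$\varphi=\gamma_1+y_2Je_2+y_2^2\,(\gamma_2-\gamma_1-pJe_2)/p^2 .$$
The quotient is smooth, by the choice of velocities. Extend the frame near the corners accordingly.

Along $\gamma_2$ we need $e_2,\dots,e_n$ such that
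$$(Je_2,e_2,\dots,e_n)\ \text{ is a basis of }TN/TL_2,\qquad \Omega(\dot\gamma_2,e_2,\dots,e_n)=1.\tag{5}$$
We then put $e_1=\dot\gamma_2-p'Je_2$. At the corners $Je_2\equiv-e_1/p'$ modulo $TL_2$, so (5) holds there. The two bases have the same orientation, because both $p'$ and the intersection sign differ at the two corners.

The solutions of (5) with a given orientation form a connected set. Indeed, $L_2$ is totally real, so $e\mapsto(Je,e)$ is an isomorphism $TN\to(TN/TL_2)^2$. The first condition, with a given orientation, therefore defines a connected open set. It remains connected after removing the complex hypersurface $\Omega(\dot\gamma_2,e_2,\dots,e_n)=0$. Dividing $e_2$ by this determinant preserves the orientation and retracts the set onto the solutions of (5). Thus the frame extends along $\gamma_2$, and we obtain $\varphi$ near $\partial W$.

The boundary loop is null-homotopic, so $\varphi$ extends over $W$. Since $n\geq3$, a generic extension is embedded and satisfies (iii). It is also totally real, because complex tangencies have codimension $2(n-1)>2$. The vectors $e_3,\dots,e_n$ extend over $W$, because their space of choices is homotopy equivalent to the simply connected group $SL(n-2,\mathbb C)$.

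Approximate $\varphi$ and $e_3,\dots,e_n$ by real analytic data, and renormalize $e_n$. Perturb $f$ to follow the new arcs, with the new tangent planes along $\gamma_1$. By Lemma 5 we can keep $f$ special.

Complexification now gives a holomorphic embedding $\Phi$ of a neighborhood of $W$, extending $\varphi$, with $\partial_{z_j}\Phi=e_j$ along it. Write $\Phi^*\Omega=a\,dz_1\wedge\dots\wedge dz_n$. Then $a=1$ on $\{z_3=\dots=z_n=0\}$. Replacing $z_n$ by $\int_0^{z_n}a\,dz_n$ gives the required chart.

**Step 3: a normal form for $L_1$.** Put $x'=(x_2,\dots,x_n)$, and consider the special submanifold
$$L^0=\{y_3=x_2^2+x_4^2+\dots+x_n^2,\quad y_j=0\ \text{ for }j\neq3\}.$$
Near the axis, both $L_1$ and $L^0$ are graphs $y=O(|x'|^2)$ over $\mathbb R^n$.

Dilate about a corner by a large factor. Both graphs converge to $\mathbb R^n$, and $L_2$ converges to a transverse plane. Replace $L_1$ by $L^0$ in the unit ball, interpolate in an annulus, and correct there by Lemma 5, preserving the axis and the tangent planes along it. This makes $L_1=L^0$ near the corners and creates no double points.

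Next dilate only $z_2,\dots,z_n$, by a much larger factor, along the remaining part of the axis. Again both graphs converge to $\mathbb R^n$. Interpolate, and apply Lemma 3 in a cylindrical shell, which is connected since $n\ge3$. This change takes place away from the other sheets.

In both operations the integral condition follows from Stokes' theorem, and $L_1$ remains a graph containing the axis. We may therefore assume that, in a neighborhood $O$ of $W$, the image of $f$ consists of $L^0$ and $L_2$.

**Step 4: the move.** By (ii), after shrinking $O$, the functions $x_1,y_1,y_3,\dots,y_n$ are coordinates on $L_2$. The surface
$$L_2'=L_2\cap\{y_1=0,\ y_j=0\text{ for }j\ge4\}$$
has coordinates $x_1$ and $y=y_3$. On it,
$$x_j=O(y)\quad(j\ge2),\qquad z_3=(c(x_1)+i)y+O(y^2)\tag{6}$$
for a smooth real function $c$. Put
$$\xi=\frac{z_3}{c(x_1)+i},\qquad \phi=(1+\xi/\epsilon)^{-\delta},\qquad 0<\delta\le1 .$$
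On $L^0$ we have $y_3\ge0$, so $\arg\xi$ stays away from $\pm\pi$. Thus $\phi$ is smooth there, and
$$|\arg\phi|\le\pi\delta,\qquad|\phi|\le C^\delta,$$
with $C$ independent of $\epsilon$ and $\delta$. For fixed $\delta$, as $\epsilon\to0$, the function $\phi$ tends smoothly to zero on $L^0$ away from the axis.

Choose a smooth $\ell(x_1)\ge0$, supported in a small neighborhood of $[-1,1]$, close to $\max(p,0)$, and with $\ell>p$ everywhere. Apply the shear
$$z_2\longmapsto z_2+i\ell(x_1)\phi\tag{7}$$
to $L^0$. It preserves the pullback of $\Omega$, since $d(\ell\phi)$ is a combination of $dz_1$ and $dz_3$ on $L^0$.

Use (7) for $|x'|\le2r$, and cut it off in $2r\le|x'|\le3r$. Then correct by Lemma 3 in the shell $r<|x'|<4r$, over a slightly larger interval than the support of $\ell$. We first fix $\ell$ and small $r,\delta$, so that the moved part lies in a prescribed small neighborhood of $W$. We then take $\epsilon$ small. The result is special, and switching on $\ell$ shows that it is a deformation of $f$.

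The part $|x'|\ge r/2$ converges smoothly to its original position, so it is embedded and misses the other sheets. The part $|x'|\le r$ is embedded, since (7) is injective. The parts $|x'|\le r/2$ and $|x'|\ge r$ are separated by the function $x_3^2+y_3$, which equals $|x'|^2$ on $L^0$ and is preserved by (7).

It remains to exclude intersections of the part $|x'|\le r$ with $L_2$. Such an intersection lies in $L_2'$. If $x_2^0$ denotes its second coordinate before the shear, then
$$y=(x_2^0)^2+\sum_{j\ge4}x_j^2,\qquad x_2^0=x_2+\ell\operatorname{Im}\phi .$$
Suppose $y>0$. By (6), $|\arg(1+\xi/\epsilon)|\le|\arg\xi|=O(y)$. Hence $\operatorname{Im}\phi=O(y)$, uniformly in $\epsilon$ and $\delta$. So $x_2^0=O(y)$, and therefore $y=O(y^2)$. This is impossible in a sufficiently small neighborhood of $W$.

If $y=0$, the point lies on $\gamma_2$. Then $z_3=0$ and $\phi=1$, so $\ell(x_1)=p(x_1)$, which is also impossible. The two double points have been removed. ∎

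## 8. The corollaries and sharpness

*Proof of Corollary B.* Necessity is clear. Conversely, $TM\otimes\mathbb C$ has real rank $2n>n$, so it splits off a trivial complex line. It therefore has automorphisms with any prescribed determinant $M\to\mathbb C^*$. So the isomorphism $TM\otimes\mathbb C\to f^*TN$ can be chosen to pull $\Omega$ back to a positive form. By (G), $f$ is homotopic to a totally real immersion with zero Maslov class. Apply Theorem A(1). ∎

*Proof of Corollary C.* Necessity is clear. By Thom's theorem [Th] and tubing, $A$ is represented by a smooth embedding $f:M\to N$ of some connected $M$.

If $N$ is simply connected, any $M$ can be used. The Hurewicz map $\pi_3(N)\to H_3(N)$ is onto, and $M$ has a degree one map to $S^3$. Whitney's theorem [Wh] makes the resulting map homotopic to an embedding.

Consider the inclusion of $SL(3,\mathbb C)$ into the space of injective real linear maps $\mathbb R^3\to\mathbb C^3$. Up to homotopy it is $SU(3)\to SO(6)/SO(3)$. Both spaces are 2-connected. The map is onto on $\pi_3$, because $\operatorname{Spin}(6)/SU(3)=S^7$ and $\pi_2(SO(3))=0$.

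By obstruction theory, $df$ is thus homotopic through monomorphisms to one that pulls $\Omega$ back to a positive form. By (G) and the Smale–Hirsch theorem, $f$ is regularly homotopic to a totally real immersion with zero Maslov class. Apply Theorem A(2).

Finally, $[\Omega]\ne0$, so some integral class has nonzero period. Its positive multiples give distinct components of the moduli space. ∎

*Proof of Proposition D.* Choose $\epsilon>0$ with $4\sinh2\pi\epsilon<1$, and put
$$N=\{z\in\mathbb C^n/\mathbb Z^n:|\operatorname{Im}z_1|<\epsilon\},\qquad\Omega=(1+\tfrac12e^{2\pi iz_1})\,dz_1\wedge\dots\wedge dz_n .$$
This is a Stein manifold. The real torus is totally real, with zero Maslov class and period $1$. The function $g=1+4i\sin2\pi z_1$ has positive real part on $N$, and the closed form $g\Omega$ has integral zero over this torus. A homologous minimal immersion $f$ would be special, so it would satisfy $\operatorname{Re}\int f^*(g\Omega)>0$. This is a contradiction.

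For $n=2$, take $N=\mathbb C^2/\mathbb Z^2$ with $\Omega=dz_1\wedge dz_2$, and
$$f(x_1,x_2)=(2x_1+i\cos2\pi x_1,\ x_2+i\sin2\pi x_1).$$
This is a totally real embedding of $T^2$ with zero Maslov class and period $2$. A homotopic minimal embedding would be Lagrangian in $(N,\operatorname{Im}\Omega)\cong T^*T^2$. It would induce an isomorphism on $H^1(\,\cdot\,;\mathbb R)$, so a fiberwise translation would make it exact. A closed exact embedded Lagrangian in a cotangent bundle projects to the base by a homotopy equivalence [Kr]. Here the projection has degree two, a contradiction. ∎

## References

- [BCH] S. Berhanu, P. Cordaro, J. Hounie, *An Introduction to Involutive Structures*, Cambridge University Press, 2008.
- [Be] A. Beauville, Variétés kählériennes dont la première classe de Chern est nulle, *J. Differential Geom.* 18 (1983).
- [Bo] V. Borrelli, Maslov form and $J$-volume of totally real immersions, *J. Geom. Phys.* 25 (1998).
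- [EM] Y. Eliashberg, N. Mishachev, *Introduction to the h-Principle*, American Mathematical Society, 2002.
- [GM] M. Goresky, R. MacPherson, *Stratified Morse Theory*, Springer, 1988.
- [Gr] M. Gromov, *Partial Differential Relations*, Springer, 1986.
- [Ka] K. Kawai, Stabilities of affine Legendrian submanifolds and their moduli spaces, arXiv:1509.01934.
- [Kr] T. Kragh, Parametrized ring-spectra and the nearby Lagrangian conjecture, with an appendix by M. Abouzaid, *Geom. Topol.* 17 (2013).
- [LP] J. D. Lotay, T. Pacini, From Lagrangian to totally real geometry: coupled flows and calibrations, arXiv:1404.4227.
- [Op] B. Opozda, A moduli space of minimal affine Lagrangian submanifolds, arXiv preprint, April 2011.
- [Su] D. Sullivan, Cycles for the dynamical study of foliated manifolds and complex manifolds, *Invent. Math.* 36 (1976).
- [Th] R. Thom, Quelques propriétés globales des variétés différentiables, *Comment. Math. Helv.* 28 (1954).
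- [Tr] F. Treves, *Hypo-Analytic Structures: Local Theory*, Princeton University Press, 1992.
- [Wh] H. Whitney, The self-intersections of a smooth $n$-manifold in $2n$-space, *Ann. of Math.* 45 (1944).
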